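# Dynamic Semi-Algebraic Proofs, Case Analysis and Exponential Lower Bounds: Can a Positive Number Be Its Own Double?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the *doubling principle*, a system of $n$ quadratic equations and $2n$ linear inequalities from which it follows that a positive number equals twice itself. With it we prove lower bounds for a very permissive form of dynamic semi-algebraic reasoning. A proof may add and multiply polynomial inequalities of any degree and with any real coefficients, split into cases on the sign of any polynomial, round as in cutting planes, and reuse whatever it has derived. Propositional reasoning about the inequalities is free. To our knowledge, no superpolynomial lower bound was known for such proofs on any input. The results are as follows.

- **Lower bounds.** Every refutation of the principle has degree $\Omega(n)$, and every refutation of a linear-size variant contains $2^{\Omega(n)}$ distinct monomials. Both bounds are optimal up to the hidden constants. They hold over the reals and over the integers, even if all true clauses in at most $n/100$ variables are axioms.
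- **Monomials versus circuits.** The hard variant has linear-size refutations when polynomials may be written as circuits. Extended Frege over ordered rings and polynomial calculus with extension variables are exponentially incomparable.

The main tool is a *pseudo-order*: a sign function on polynomials of low degree that respects sums and products but comes from no point. Our inputs are not CNF formulas, so no lower bound for propositional Extended Frege follows.

## 1 Introduction

This paper concerns the limits of step-by-step reasoning with polynomial inequalities. Strong lower bounds are known for static certificates, such as sum-of-squares identities. Much less is known once a proof may reuse a derived inequality, multiply it by another, and argue by cases on the signs of polynomials of its own choosing. These are the ordinary moves of a mathematician proving an inequality, and they are basic to solvers for nonlinear arithmetic.

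There is a reason for this gap. On CNF formulas, a system with unrestricted case analysis contains Frege or Extended Frege (EF), for which no superpolynomial lower bounds are known. Degree does not help either, since over 0/1 variables the Lovász–Schrijver calculus is complete in degree two [LS91].

For *equational* systems of comparable strength, lower bounds are known on arithmetic inputs that do not encode CNF formulas [AGHT20, Ale21]. However, the subset-sum instance used there becomes easy as soon as inequalities are allowed. This leaves the following question.

> Is there any explicit infeasible system of polynomial constraints that requires superpolynomial size in dynamic semi-algebraic proofs of unrestricted degree with case analysis?

We answer it affirmatively for polynomials written as sums of monomials, the standard representation in these calculi.

### 1.1 Background

**Semi-algebraic proofs.** A Positivstellensatz refutation [GV02] is a single identity expressing $-1$ through the constraints and squares. Its dynamic counterpart is the system $\mathrm{LS}^\infty_{*,+}$ of Grigoriev, Hirsch and Pasechnik [GHP02]. It starts from the constraints and from squares, and derives $-1\ge0$ by adding and multiplying earlier lines, with no bound on the degree. We consider these rules without the Boolean axioms, so variables range over the reals or the integers.

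**Case analysis.** Krajíček [Kra98] combined cutting planes with resolution and with the sequent calculus. Robere, Kolokolova and Ganesh [RKG18] modelled solvers for satisfiability modulo a theory $T$ by the system $\mathrm{Res}^*(T)$, which applies resolution to theory lemmas that may contain new literals. Proofs of both kinds have an arithmetic part and a propositional part.

We charge only for the arithmetic part. An *arithmetic refutation* (Definition 6) is a set of instances of the ordered-ring axioms that, together with the input, is propositionally unsatisfiable. Each inequality is treated as a separate Boolean variable. Its *size* is the number of distinct monomials in it. An *integer* refutation may also use the fact that no integer lies strictly between $0$ and $1$.

A lower bound in this model applies to $\mathrm{LS}^\infty_{*,+}$, to cutting planes over polynomials, and to any combination of their rules with resolution, Frege or EF (Appendix A).

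### 1.2 Our Results and Techniques

In this paper an *expander* is a loopless directed graph $G=(V,E)$ with two properties. Every vertex has in-degree and out-degree $2$. Every set $S$ of at most half the vertices is joined to its complement by at least $|S|/4$ edges, in either direction. Throughout,

$$n=|V|\ge400,\qquad w=\lfloor n/100\rfloor .$$

Fix a root $r\in V$, and let $c_r=2$ and $c_v=1$ for $v\ne r$.

> **Definition 1 (Doubling principle).** $\mathrm{DP}(G)$ is the system
> $$z_e\ge1\quad(e\in E),\qquad \prod_{e\text{ leaving }v}z_e\;=\;c_v\prod_{e\text{ entering }v}z_e\quad(v\in V).$$
> $\mathrm{DP}^+(G)$ is obtained by substituting $x_e+y_e$ for $z_e$ and expanding.
>
> $\mathrm{DP}^=(G)$ consists of the vertex equations of $\mathrm{DP}^+(G)$ and the equations $(x_e+y_e)(x'_e+y'_e)=1$ for $e\in E$.

The product of all vertex equations is $Z=2Z$, where $Z=\prod_e z_e$. So the first two systems have no real solution, and the third has no complex solution. Each has $O(n)$ variables and $O(n)$ constraints of degree at most two, with coefficients in $\{\pm1,\pm2\}$.

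#### 1.2.1 Lower Bounds

**Theorem 2 (Degree).** *Every real or integer arithmetic refutation of $\mathrm{DP}(G)$ contains a monomial in more than $n/100$ distinct variables.*

**Theorem 3 (Size).** *Every real or integer arithmetic refutation of $\mathrm{DP}^+(G)$ has size greater than $2^{n/100}$. The same holds for every real arithmetic refutation of $\mathrm{DP}^=(G)$.*

*Proof sketch.* If one vertex equation is dropped, $\mathrm{DP}(G)$ has the solutions $z_e=2^{\pi(e)}t^{g_e}$. Here $g$ is a positive circulation, $t$ is large, and $\pi$ is a path from the root to the dropped vertex. As $t$ grows, monomials $z^a$ are ordered by their weight $\langle a,g\rangle$.

For generic $g$, two monomials of equal weight have a ratio that is a power of $2$. That power depends on which vertex was dropped. If both monomials have few variables, expansion forces more than three quarters of the vertices to give the same ratio. We use this majority value to collect the terms of equal weight in a polynomial. The *sign* of the polynomial is the sign of the heaviest term that survives.

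Different pairs of monomials consult different majorities, so these signs are not the signs at any point. But any four majorities intersect, and this suffices to make the sign of a product equal the product of the signs. We obtain one truth assignment that satisfies the input and every axiom whose monomials have few variables. No propositional reasoning can refute a satisfiable set of clauses, so Theorem 2 follows. A random restriction then gives Theorem 3. ∎

#### 1.2.2 Monomials versus Circuits

Two systems represent polynomials more succinctly. The Cone Proof System (CPS) [AGHT20] writes a semi-algebraic certificate as a circuit. Extended polynomial calculus (Ext-PC) [Ale21] derives equations and may name any polynomial by a new variable.

**Proposition 4 (Upper bounds).**

1. *$\mathrm{DP}(G)$ has a real arithmetic refutation of degree $2n$ and size $O(n)$.*
2. *$\mathrm{DP}^+(G)$ has a real arithmetic refutation of size $O(n4^n)$.*
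3. *$\mathrm{DP}^+(G)$ has a CPS refutation of size $O(n)$.*
4. *$\mathrm{DP}^=(G)$ has an Ext-PC refutation of polynomial size.*

Let $\mathrm{EF}_{\ge}$ denote EF over polynomial inequalities with the ordered-ring axioms (O1)–(O5) below and rational coefficients written in binary. Its proofs can be checked in polynomial time.

**Corollary 5.** *On systems of polynomial equations over $\mathbb Q$, each of $\mathrm{EF}_{\ge}$ and Ext-PC can be exponentially more efficient than the other.*

### 1.3 Conclusions

Over real or integer variables, multiplication of inequalities, unrestricted degree and unlimited propositional reasoning together do not yield short proofs of all infeasible quadratic systems. Unlike in the Boolean case, no fixed degree suffices even for completeness.

The result has three limits. First, it says nothing about CNF formulas, where a lower bound for $\mathrm{EF}_{\ge}$ would be one for EF. Second, the size bound depends on writing polynomials as sums of monomials in the input variables. By Proposition 4 this restriction cannot be removed for our instances, although the degree bound holds in every representation. Third, we do not treat atoms that refer to roots of polynomials, as in cylindrical algebraic decomposition.

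### 1.4 Relation to Other Work

**Semi-algebraic lower bounds.** Grigoriev [Gri01] proved linear degree bounds for the Positivstellensatz calculus of [GV02], in which derived equations meet the inequalities only in the last step. Exponential size bounds are known for static systems [GHP02, AH19] and tree-like systems [BPS07, GP18]. A recent preprint of Sheshadri [She26] gives exponential bounds for dag-like Lovász–Schrijver proofs with squares. These results have the advantage of applying to Boolean inputs, but none allows unrestricted case analysis. Part, Thapen and Tzameret [PTT21] discuss the strength of fully dynamic proofs already in constant degree.

**Inputs that are not CNF formulas.** The equation $\sum_i2^{i-1}x_i=-1$ in Boolean variables is hard for resolution over linear equations [PT21] and for Ext-PC [Ale21]. Under the Shub–Smale hypothesis it is hard for the constant-free Ideal Proof System [AGHT20]. The last paper also shows that it is easy for sum-of-squares, which we use in Corollary 5.

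**Techniques.** The doubling principle is a multiplicative Tseitin system. Analysing such binomial systems through small cuts in an expander is due to Buss, Grigoriev, Impagliazzo and Pitassi [BGIP01] and to Grigoriev [Gri01], who worked with values in roots of unity. The new step is that, over the positive reals, the same local consistency yields a *total order* compatible with multiplication, and hence survives case analysis. Ordering formal sums by their leading term is Hahn's classical construction. The passage from degree to size adapts the substitution-and-restriction argument of Alekhnovich and Razborov (see [Ben09]).

## 2 Preliminaries

### 2.1 Notation

For $a\in\mathbb Z^E$, let $\operatorname{supp}a=\{e:a_e\ne0\}$, let $|a|=|\operatorname{supp}a|$, and let $z^a=\prod_ez_e^{a_e}$. A real Laurent polynomial in the $z_e$ has *width at most $k$* if $|a|\le k$ for each of its monomials $z^a$. Width places no bound on the exponents.

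### 2.2 Arithmetic Refutations

Let $X$ be the set of input variables. For every $F\in\mathbb R[X]$ there is a propositional variable $[F\ge0]$, called an *atom*. We write $F>0$ for $\neg[-F\ge0]$, and $F=0$ for $[F\ge0]\wedge[-F\ge0]$. An input system is thus a set of unit clauses.

**Definition 6 (Arithmetic refutation).** The *real axioms* are the following clauses, for all $F,F'\in\mathbb R[X]$.

- **(O1)** $[c\ge0]$ for constants $c\ge0$, and $\neg[c\ge0]$ for constants $c<0$.
- **(O2)** $[F\ge0]\vee[-F\ge0]$.
- **(O3)** $[F\ge0]\wedge[F'\ge0]\to[F+F'\ge0]$.
- **(O4)** $[F\ge0]\wedge[F'\ge0]\to[FF'\ge0]$.
- **(O5)** $F>0\wedge F'>0\to FF'>0$.
- **(L)** Any clause that involves at most $w$ variables of $X$ and is true at all real points.

The *integer axioms* are the real axioms together with the following.

- **(I)** $[-F\ge0]\vee[F-1\ge0]$, for $F\in\mathbb Z[X]$.
- **(L′)** Any clause that involves at most $w$ variables of $X$ and is true at all integer points.

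A real (respectively, integer) *arithmetic refutation* of a system is a finite set $\Pi$ of real (integer) axioms such that the system together with $\Pi$ is propositionally unsatisfiable. Its *size* is the number of distinct monomials in the atoms of $\Pi$.

Axioms (L) and (L′) only strengthen the lower bounds. Our upper bounds do not use them.

### 2.3 Expanders, Cuts and Circulations

Expanders in our sense exist explicitly for infinitely many $n$. Morgenstern [Mor94] constructs arbitrarily large connected $4$-regular graphs whose second largest adjacency eigenvalue is at most $2\sqrt3$. A $d$-regular graph with second eigenvalue $\lambda_2$ has edge expansion at least $(d-\lambda_2)/2$ [HLW06], which here is $2-\sqrt3>1/4$. Orient the edges along an Euler tour.

Paths and connected components below ignore orientation.

**Lemma 7.** *If $H\subseteq E$ and $|H|\le6w$, then $G-H$ has a connected component $U(H)$ with more than $3n/4$ vertices. If $H'\subseteq H$, then $U(H)\subseteq U(H')$.*

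*Proof.* Every edge joining a component of $G-H$ to the rest of the graph lies in $H$. Suppose all components had at most $n/2$ vertices. Summing the expansion bound over them would give $2|H|\ge n/4$, contrary to $|H|\le6n/100$.

So some component $U$ has more than $n/2$ vertices. Expansion applied to $V\setminus U$ gives $|V\setminus U|\le4|H|\le24w<n/4$. Finally, $U(H)$ is connected in $G-H'$, so it lies in the unique component of $G-H'$ with more than $n/2$ vertices. ∎

For $\lambda\in\mathbb R^V$ define $\delta\lambda\in\mathbb R^E$ by
$$(\delta\lambda)_e=\lambda(\operatorname{tail}e)-\lambda(\operatorname{head}e).$$
Vectors of this form are *cut vectors*. Their orthogonal complement is the space of *circulations*, in which inflow equals outflow at each vertex. This is a rational subspace, and it contains the all-ones vector.

For each $u\in V$ fix a simple path from $r$ to $u$. Let $\pi_u\in\{0,\pm1\}^E$ be $+1$ on its forward edges, $-1$ on its backward edges, and $0$ elsewhere. Telescoping gives

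$$\langle\delta\lambda,\pi_u\rangle=\lambda(r)-\lambda(u).\tag{1}$$

## 3 A Pseudo-Order

### 3.1 The Charge of a Short Cut

Call a cut vector $d\in\mathbb Z^E$ *short* if $|d|\le6w$. Its *charge* is

$$\nu(d)=\langle d,\pi_u\rangle\qquad\text{for any }u\in U(\operatorname{supp}d).$$

To see that this is well defined, write $d=\delta\lambda$. Then $\lambda$ is constant on $U(\operatorname{supp}d)$, so by (1) the choice of $u$ does not matter. Clearly $\nu(0)=0$.

**Lemma 8.** *If $d_0,d_1,d_2,d_3$ are short cut vectors and $d_0=d_1+d_2+d_3$, then $\nu(d_0)=\nu(d_1)+\nu(d_2)+\nu(d_3)$.*

*Proof.* Each set $U(\operatorname{supp}d_i)$ misses fewer than $n/4$ vertices, so the four sets share a vertex $u$. Take the inner product of the identity with $\pi_u$. ∎

### 3.2 The Sign Function

For each $a\in\mathbb Z^E$ that is not a cut vector, the circulations orthogonal to $a$ form a proper subspace of the space of circulations. The circulations with all entries positive form a nonempty open subset of that space, so countably many proper subspaces cannot cover them. We may therefore fix a circulation $g$ with all entries positive such that, for all $a\in\mathbb Z^E$,

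$$\langle a,g\rangle=0\iff a\text{ is a cut vector}.\tag{2}$$

The *weight* of $a$ is $\langle a,g\rangle$. For each real $\alpha$ that is the weight of some vector with support of size at most $2w$, fix one such vector $b_\alpha$. Take $b_0=0$.

If $|a|\le2w$ and $a$ has weight $\alpha$, then $a-b_\alpha$ is a short cut vector by (2). This justifies the next definition.

**Definition 9.** Let $F=\sum_ac_az^a$ have width at most $2w$. For $\alpha\in\mathbb R$ put

$$F_\alpha=\sum_{a:\ \langle a,g\rangle=\alpha}c_a\,2^{\nu(a-b_\alpha)},$$

where an empty sum is $0$. If all $F_\alpha$ vanish, let $\operatorname{sgn}F=0$. Otherwise let $\operatorname{sgn}F\in\{-1,1\}$ be the sign of $F_\alpha$ for the largest $\alpha$ with $F_\alpha\ne0$.

### 3.3 The Main Properties

**Theorem 10.** *Let $F,F'$ be Laurent polynomials of width at most $w$.*

- **(a)** *The function $\operatorname{sgn}$ is the usual sign on constants, and $\operatorname{sgn}(-F)=-\operatorname{sgn}F$.*
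- **(b)** *If $\operatorname{sgn}F\ge0$ and $\operatorname{sgn}F'\ge0$, then $\operatorname{sgn}(F+F')\ge0$.*
- **(c)** *$\operatorname{sgn}(FF')=\operatorname{sgn}F\cdot\operatorname{sgn}F'$.*
- **(d)** *If $F\in\mathbb Z[z]$, then $\operatorname{sgn}F\le0$ or $\operatorname{sgn}(F-1)\ge0$.*
- **(e)** *Let $|H|\le w$ and $u\in U(H)$, and let $\mathcal F$ be a finite set of Laurent polynomials in the variables $z_e$, $e\in H$. Then some point $p$ with positive integer coordinates satisfies the equation of every vertex $v\ne u$, and $\operatorname{sign}F(p)=\operatorname{sgn}F$ for all $F\in\mathcal F$.*

*Proof.* **(a), (b).** The map $F\mapsto(F_\alpha)_\alpha$ is linear. It sends a constant $c$ to the family with $F_0=c$ and all other entries zero. Finitely supported families whose highest nonzero entry is positive are closed under addition. Both claims follow.

**(c).** Let $z^a$ and $z^{a'}$ be monomials of $F$ and $F'$, with weights $\alpha$ and $\beta$. Then $|a+a'|\le2w$, so $b_{\alpha+\beta}$ is defined, and

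$$a+a'-b_{\alpha+\beta}=(a-b_\alpha)+(a'-b_\beta)+(b_\alpha+b_\beta-b_{\alpha+\beta}).$$

The left side and the three bracketed vectors have weight zero. Their supports have sizes at most $4w$, $3w$, $3w$ and $6w$, respectively. So all four are short cut vectors, and Lemma 8 gives

$$2^{\nu(a+a'-b_{\alpha+\beta})}=K_{\alpha,\beta}\;2^{\nu(a-b_\alpha)}\;2^{\nu(a'-b_\beta)},\qquad K_{\alpha,\beta}=2^{\nu(b_\alpha+b_\beta-b_{\alpha+\beta})}.$$

The factor $K_{\alpha,\beta}$ is positive and depends only on the two weights. Summing over all pairs of monomials,

$$(FF')_\gamma=\sum_{\alpha+\beta=\gamma}K_{\alpha,\beta}\,F_\alpha F'_\beta .\tag{3}$$

If $\operatorname{sgn}F=0$ or $\operatorname{sgn}F'=0$, every term of (3) vanishes. Otherwise let $\alpha^*$ and $\beta^*$ be the largest weights with $F_{\alpha^*}\neq0$ and $F'_{\beta^*}\ne0$. By (3), $(FF')_\gamma=0$ for $\gamma>\alpha^*+\beta^*$, and

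$$(FF')_{\alpha^*+\beta^*}=K_{\alpha^*,\beta^*}F_{\alpha^*}F'_{\beta^*}.$$

This proves (c).

**(d).** All entries of $g$ are positive, so every nonconstant monomial of $F$ has positive weight. Hence $F_0$ is the constant term of $F$, which is an integer. If $F_\alpha\ne0$ for some $\alpha>0$, then $\operatorname{sgn}(F-1)=\operatorname{sgn}F$. Otherwise $\operatorname{sgn}F=\operatorname{sign}F_0$ and $\operatorname{sgn}(F-1)=\operatorname{sign}(F_0-1)$. The claim holds in both cases.

**(e).** Let $A$ be the finite set of exponent vectors occurring in $\mathcal F$. Approximate $g$ by a rational circulation and clear denominators. This gives a circulation $g'$ with positive integer entries such that $\langle a-a',g'\rangle$ and $\langle a-a',g\rangle$ have the same sign for all $a,a'\in A$. Indeed, strict inequalities survive a small perturbation. Equalities come from cut vectors by (2), so they hold for every circulation.

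For an even integer $t\ge2$ put

$$p_e=2^{\pi_u(e)}\,t^{g'_e}.$$

These are positive integers. Let $\mathbf 1_v$ be the indicator function of a vertex $v\ne u$. The equation of $v$ states that $z^{\delta\mathbf 1_v}=c_v$. Since $g'$ is a circulation, (1) gives

$$p^{\delta\mathbf 1_v}=2^{\mathbf 1_v(r)-\mathbf 1_v(u)}=c_v .$$

It remains to compare signs. For each weight $\alpha$ occurring in $A$, choose $a_\alpha\in A$ of that weight. Let $a\in A$ have weight $\alpha$. Then $a-a_\alpha$ is a cut vector supported in $H$, so Lemma 7 gives $u\in U(\operatorname{supp}(a-a_\alpha))$. By the definition of $\nu$, and by Lemma 8 with one zero summand,

$$\langle a-a_\alpha,\pi_u\rangle=\nu(a-a_\alpha)=\nu(a-b_\alpha)-\nu(a_\alpha-b_\alpha).$$

Put $\kappa_\alpha=2^{\langle a_\alpha,\pi_u\rangle-\nu(a_\alpha-b_\alpha)}>0$. Then $p^a=\kappa_\alpha\,2^{\nu(a-b_\alpha)}\,t^{\langle a_\alpha,g'\rangle}$, and therefore

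$$F(p)=\sum_\alpha\kappa_\alpha F_\alpha\,t^{\langle a_\alpha,g'\rangle}\qquad(F\in\mathcal F).$$

The exponent of $t$ is strictly increasing in $\alpha$, and $\kappa_\alpha$ does not depend on $t$. So for large $t$ the sign of $F(p)$ equals $\operatorname{sgn}F$ for every $F\in\mathcal F$. ∎

## 4 Lower Bounds

In all three systems, each variable belongs to an edge. A *projection* $\rho$ maps each variable of an edge $e$ to $0$, $z_e$ or $z_e^{-1}$. It extends to a ring homomorphism $F\mapsto F^\rho$. We call $\rho$ *polynomial* if it uses no inverses.

**Lemma 11.** *Let $\rho$ be a projection that maps each constraint of a system either to a constraint of $\mathrm{DP}(G)$ or to $0=0$. Then every real arithmetic refutation of the system has an atom $[F\ge0]$ for which $F^\rho$ has width greater than $w$. If $\rho$ is polynomial, the same holds for integer refutations.*

*Proof.* Let $\Pi$ be a finite set of axioms with no such atom. Make $[F\ge0]$ true exactly when $\operatorname{sgn}F^\rho\ge0$. By Theorem 10(a), $F>0$ is then true exactly when $\operatorname{sgn}F^\rho=1$. We show that this assignment satisfies both $\Pi$ and the input.

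*Ring and integrality axioms.* Axioms (O1) and (O2) hold by Theorem 10(a), axiom (O3) by (b), and axioms (O4) and (O5) by (c). If $\rho$ is polynomial, it maps $\mathbb Z[X]$ into $\mathbb Z[z]$, so (I) holds by (d).

*Local axioms.* A clause of type (L) or (L′) involves the variables of a set $H$ of at most $w$ edges. Apply (e) to the images of its polynomials, obtaining a point $p$. Give each variable the value of its $\rho$-image at $p$. This defines a real point, which is an integer point if $\rho$ is polynomial. The clause is true at that point, and each of its atoms has the same truth value there as under our assignment.

*The input.* A constraint mapped to $0=0$ holds by (a). A constraint of $\mathrm{DP}(G)$ involves a set $H$ of at most $4\le w$ edges. Choose $u\in U(H)$, different from $v$ if the constraint is the equation of $v$. The point given by (e) satisfies the constraint, and hence so does our assignment.

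Thus $\Pi$ is not a refutation. ∎

*Proof of Theorem 2.* Apply Lemma 11 to the identity projection. It yields a monomial in at least $w+1>n/100$ variables. ∎

*Proof of Theorem 3.* Independently for each edge $e$, map $(x_e,y_e)$ to $(z_e,0)$ or to $(0,z_e)$, each with probability $1/2$. Every such $\rho$ is a polynomial projection that takes $\mathrm{DP}^+(G)$ to $\mathrm{DP}(G)$.

A monomial containing variables of more than $w$ edges has a nonzero image with probability at most $2^{-(w+1)}$. Suppose a refutation had fewer than $2^{w+1}$ distinct monomials. By the union bound, some $\rho$ would send all such monomials to zero. Every atom would then have an image of width at most $w$, contradicting Lemma 11. Hence the size is at least $2^{w+1}>2^{n/100}$.

For $\mathrm{DP}^=(G)$, additionally and independently map $(x'_e,y'_e)$ to $(z_e^{-1},0)$ or to $(0,z_e^{-1})$. The equations $(x_e+y_e)(x'_e+y'_e)-1=0$ become $0=0$, and the probability bound is unchanged. Lemma 11 now applies to real refutations. ∎

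## 5 Upper Bounds and Separations

A CPS refutation is a circuit built by addition and multiplication from squares, nonnegative constants and placeholders for the input inequalities. An equation counts as two inequalities. The circuit must compute $-1$ once the placeholders are replaced by the input polynomials.

Ext-PC derives $1=0$ by linear combinations and multiplication by variables. It may add axioms $y-Q=0$, where $y$ is a new variable and $Q$ is a polynomial in earlier variables. Its size is measured in bits.

*Proof of Proposition 4.* List the vertices as $v_1,\dots,v_n$, and write the equation of $v_j$ as $A_j=B_j$, with $B_j$ including the factor $c_{v_j}$. Put $P_j=A_1\cdots A_j$ and $Q_j=B_1\cdots B_j$. Then $P_n=Z$ and $Q_n=2Z$.

**(1)** From $z_e-1\ge0$ derive $z_e\ge0$, and then $A_j,B_j,Q_j\ge0$ by multiplication. The identity

$$P_{j+1}-Q_{j+1}=A_{j+1}(P_j-Q_j)+Q_j(A_{j+1}-B_{j+1})\tag{4}$$

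gives $P_j-Q_j\ge0$ for all $j$, and so $-Z\ge0$. The identity

$$MN-1=M(N-1)+(M-1),\tag{5}$$

applied once for each factor of $Z$, gives $Z-1\ge0$. Adding the two conclusions yields $-1\ge0$. There are $O(n)$ steps, and every line has at most two monomials, each of degree at most $2n$.

**(2)** Substitute $x_e+y_e$ for $z_e$ in this derivation. Axioms (O1)–(O5) are closed under substitution, and each monomial expands into at most $4^n$ monomials.

**(3)** The derivation in (1) uses $O(n)$ additions and multiplications, starting from the inputs and the constants $1$ and $2$. Read as a circuit, it is a CPS refutation of $\mathrm{DP}(G)$. The same circuit refutes $\mathrm{DP}^+(G)$, because its defining identity is preserved by the substitution.

**(4)** Introduce $z_e=x_e+y_e$ and $z'_e=x'_e+y'_e$. Each equation $A_j=B_j$ and $z_ez'_e=1$ then follows in $O(1)$ steps. Identity (4) gives $Z=0$. With $Z'=\prod_ez'_e$, identity (5) gives $ZZ'-1=0$. Together these yield $1=0$. All lines have $O(1)$ monomials, of degree $O(n)$ and with bounded coefficients, and multiplying a line by such a monomial takes $O(n)$ steps. ∎

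*Proof of Corollary 5.* The arithmetic axioms used in an $\mathrm{EF}_\ge$ refutation form a real arithmetic refutation. So $\mathrm{DP}^=(G)$ requires $\mathrm{EF}_\ge$ size $2^{\Omega(n)}$ by Theorem 3, while Proposition 4 gives it a polynomial-size Ext-PC refutation.

For the other direction, take the system
$$1+\sum_{i=1}^n2^{i-1}x_i=0,\qquad x_i^2-x_i=0\quad(1\le i\le n).$$
Alekseev [Ale21] proved that every Ext-PC refutation of it over $\mathbb Q$ has size $2^{\Omega(n)}$. It is easy with inequalities, as in [AGHT20]. Adding $x_i^2\ge0$ and $x_i-x_i^2\ge0$ gives $x_i\ge0$. Hence $\sum_i2^{i-1}x_i\ge0$, and the first equation yields $-1\ge0$. This is a polynomial-size $\mathrm{EF}_\ge$ refutation. ∎

## Appendix A Basic Reasoning in Arithmetic Refutations

**Proposition 12.** *Each of the following is a propositional consequence of $O(1)$ axioms whose monomials are among $1$ and those of $F$, $F'$ and the displayed polynomials.*

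1. *$F^2\ge0$, and $F\ge0\to cF\ge0$ for constants $c\ge0$.*
2. *$F=0\wedge F'=0\to F+F'=0$, and $F=0\to FF'=0$.*
3. *$FF'=0\to F=0\vee F'=0$. In particular, $F^2=0\to F=0$.*
4. *$F>0\wedge FF'\ge0\to F'\ge0$.*
5. *Using (I): $kF-c\ge0\to F-\lceil c/k\rceil\ge0$, for $F\in\mathbb Z[X]$, real $c$ and an integer $k>0$.*

*Proof.*

1. Use (O2), and (O4) for the pairs $(F,F)$ and $(-F,-F)$. For scaling, use (O1) and (O4).
2. Use (O3) for both signs. For the product, use (O2) for $F'$ and (O4) for the pairs $(\pm F,\pm F')$.
3. If $F\ne0$ and $F'\ne0$, then one of $\pm F$ and one of $\pm F'$ is positive. By (O5), one of $\pm FF'$ is positive.
4. Otherwise $-F'>0$, and (O5) gives $-FF'>0$.
5. Let $m=\lceil c/k\rceil$. By (I) applied to $F-m+1$, either $F-m\ge0$ or $m-1-F\ge0$. In the second case, multiply by $k$ and add the premise. This gives $k(m-1)-c\ge0$, contradicting (O1). ∎

Now consider any refutation whose lines are Boolean formulas or circuits over polynomial inequalities, with all polynomials written out, including multipliers and the polynomials being squared. Suppose each step is an axiom of Definition 6, a rule of Proposition 12, a sound propositional inference, or the definition of a new propositional variable.

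The arithmetic axioms behind its steps form an arithmetic refutation with the same monomials, apart from the constant $1$. Theorems 2 and 3 therefore apply to it, whether it is tree-like or dag-like.

## References

- **[AGHT20]** Y. Alekseev, D. Grigoriev, E. A. Hirsch and I. Tzameret. Semi-algebraic proofs, IPS lower bounds and the τ-conjecture: can a natural number be negative? STOC 2020. arXiv:1911.06738.
- **[AH19]** A. Atserias and T. Hakoniemi. Size-degree trade-offs for sums-of-squares and Positivstellensatz proofs. CCC 2019. arXiv:1811.01351.
- **[Ale21]** Y. Alekseev. A lower bound for polynomial calculus with extension rule. CCC 2021. arXiv:2010.05660.
- **[Ben09]** E. Ben-Sasson. Size-space tradeoffs for resolution. *SIAM J. Comput.* 38, 2009.
- **[BGIP01]** S. Buss, D. Grigoriev, R. Impagliazzo and T. Pitassi. Linear gaps between degrees for the polynomial calculus modulo distinct primes. *J. Comput. Syst. Sci.* 62, 2001.
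- **[BPS07]** P. Beame, T. Pitassi and N. Segerlind. Lower bounds for Lovász–Schrijver systems and beyond follow from multiparty communication complexity. *SIAM J. Comput.* 37, 2007.
- **[GHP02]** D. Grigoriev, E. A. Hirsch and D. V. Pasechnik. Complexity of semialgebraic proofs. *Moscow Math. J.* 2, 2002.
- **[GP18]** M. Göös and T. Pitassi. Communication lower bounds via critical block sensitivity. *SIAM J. Comput.* 47, 2018.
- **[Gri01]** D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theor. Comput. Sci.* 259, 2001.
- **[GV02]** D. Grigoriev and N. Vorobjov. Complexity of Null- and Positivstellensatz proofs. *Ann. Pure Appl. Logic* 113, 2002.
- **[HLW06]** S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43, 2006.
- **[Kra98]** J. Krajíček. Discretely ordered modules as a first-order extension of the cutting planes proof system. *J. Symb. Logic* 63, 1998.
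- **[LS91]** L. Lovász and A. Schrijver. Cones of matrices and set-functions and 0–1 optimization. *SIAM J. Optim.* 1, 1991.
- **[Mor94]** M. Morgenstern. Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. *J. Combin. Theory Ser. B* 62, 1994.
- **[PT21]** F. Part and I. Tzameret. Resolution with counting: dag-like lower bounds and different moduli. *Comput. Complexity* 30, 2021.
- **[PTT21]** F. Part, N. Thapen and I. Tzameret. First-order reasoning and efficient semi-algebraic proofs. LICS 2021. arXiv:2105.07531.
- **[RKG18]** R. Robere, A. Kolokolova and V. Ganesh. The proof complexity of SMT solvers. CAV 2018.
- **[She26]** K. Sheshadri. Exponential lower bounds for DAG-like Lovász–Schrijver proofs with squares. Preprint, 2026.
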